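\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\smallskipamount

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\resc}{X^{\mathrm{sc}}_N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the lower tail bound for $q$-pushTASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Hegde bounded the lower tail of the rescaled position of the $N$th particle
of $q$-pushTASEP at time $N$ by $\exp(-c\theta^{3/2})$, uniformly in $N$ and with explicit
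dependence on the parameters. We give a short proof of their theorem. It yields a stronger
bound, with the exponent $3$ that they predicted, valid for every $N\geq1$ and with constants
independent of the jump parameter. We bound the tail probability by an integral of a positive
function over a torus, increase that function pointwise by means of a Gaussian bump, and
bound the new integral by the Cauchy identity. No asymptotic analysis is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main result, and proof ideas}

Many arguments about models in the Kardar-Parisi-Zhang (KPZ) class take as input one-point
tail bounds on the scale of the fluctuations. The lower tail is usually the harder of the two to
supply, particularly at positive temperature, even when exact formulas are available.

For geometric $q$-pushTASEP, a lower tail bound was proved by Corwin and Hegde \cite{CH}, by way
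of last passage percolation and a long analysis of the Meixner ensemble. Here we show that it
follows in about two pages from textbook identities for symmetric functions. We first define the
model and state the result.

\subsection{The model and its scaling}

\subsubsection{Notation}
We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$, allowing $n=\infty$, and
$\binom{n}{k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}$. The unit circle is $\T$. A partition
$\mu=(\mu_1\geq\mu_2\geq\cdots)$ has size $|\mu|$ and conjugate $\mu'$. We fix $q,u\in(0,1)$ and
put $\eps=\log q^{-1}$.

\subsubsection{The dynamics of $q$-pushTASEP}
The model is due to Matveev and Petrov \cite{MP}. It has $N$ particles $x_1(T)<\dots<x_N(T)$
on $\Z$, started from the step initial condition $x_k(0)=k$. To pass from time $T$ to time
$T+1$, the particles move in the order $k=1,\dots,N$. Particle $k$ moves right by the sum of a
jump $J$ and an independent push $R$, with laws
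\[
\P(J=j)=u^{2j}\,\frac{(u^2;q)_\infty}{(q;q)_j}\quad(j\geq0),\qquad
\P(R=r)=q^{\gamma r}(q^{\gamma};q^{-1})_{d-r}\binom{d}{r}_{q^{-1}}\quad(0\leq r\leq d).
\]
Here $d=x_{k-1}(T+1)-x_{k-1}(T)$ and $\gamma=x_k(T)-x_{k-1}(T)-1$, and $R=0$ if $k=1$. In the
notation of \cite{CH}, this is the case $a_i=b_j=u$.

\subsubsection{Centering and fluctuation scale}
Let $\psi_q=(\log\Gamma_q)'$, where $\Gamma_q(x)=(1-q)^{1-x}(q;q)_\infty/(q^x;q)_\infty$.
As in \cite{CH}, set
\[
f_q=2\,\frac{\psi_q(\log_qu)+\log(1-q)}{\log q}+1,\qquad
\sigma=\frac{(-\psi_q''(\log_qu))^{1/3}}{\log q^{-1}},\qquad
\resc=\frac{x_N(N)-f_qN}{\sigma N^{1/3}}.
\]
Vet\H{o} \cite{Veto} showed, for a range of parameters, that $\resc$ has a GUE Tracy-Widom
limit. We need only the series
\begin{equation}\label{e.series}
f_q-1=2\sum_{k\geq1}\frac{u^k}{1-q^k},\qquad\qquad
\sigma^3=\sum_{k\geq1}\frac{k^2u^k}{1-q^k}.
\end{equation}
They follow by differentiating
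$\log\Gamma_q(x)=\log(q;q)_\infty+(1-x)\log(1-q)+\sum_{k\geq1}\frac{q^{kx}}{k(1-q^k)}$
once and three times, and then putting $q^x=u$.

\subsection{Main result}

\begin{theorem}\label{t.main}
For all $q,u\in(0,1)$, $N\geq1$ and $\theta>0$,
\begin{equation}\label{e.cubic}
\P\bigl(\resc\leq-\theta\bigr)\leq\frac{1}{(q;q)_\infty}
\exp\Bigl(-\frac{1-q}{32}\,\theta^3\Bigr).
\end{equation}
In particular, if $\theta\geq26\bigl(1\vee(\log q^{-1})^{-2/3}\bigr)$, then
\begin{equation}\label{e.CH}
\P\bigl(\resc\leq-\theta\bigr)\leq\exp\Bigl(-\frac{1-q}{64}\,\theta^3\Bigr)
\leq\exp\bigl(-\theta^{3/2}\bigr).
\end{equation}
\end{theorem}

The main theorem of Corwin and Hegde \cite[Theorem~1.1]{CH} states that there are absolute
constants $c',C,N_0$ such that $\P(\resc<-\theta)\leq\exp(-c'(1-u)^{1/2}\theta^{3/2})$ whenever
$N\geq N_0$ and $\theta>C(1-u)^{-1/3}(1\vee(\log q^{-1})^{-2/3})$. Since $1-u<1$, this is
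contained in \eqref{e.CH}, with $c'=1$, $C=26$ and $N_0=1$. They also predicted that the true
tail exponent is $3$, and Theorem~\ref{t.main} proves the upper bound in that prediction.

\subsection{Earlier work on lower tails}

\subsubsection{The proof of Corwin and Hegde}
To our knowledge, \cite{CH} contains the only previous proof of their theorem. It begins, as ours
does, with the $q$-Whittaker measure. The skew RSK correspondence \cite{IMSskew} then converts
$x_N(N)$ into a last passage time on a cylinder, which dominates an infinite sum of independent
last passage times in squares. Widom's trick \cite{Widom} and an idea of Ledoux reduce the lower
tail of each summand to sharp asymptotics for moments of the Meixner ensemble of order up to $N$.
These must be uniform in the parameter of the weights, and they occupy most of that paper. A
concentration inequality finishes the proof. We use none of these steps after the first, and no
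result proved in \cite{CH}.

\subsubsection{Determinantal methods}
For geometric last passage percolation with a fixed parameter, the cubic tail was obtained by
Riemann-Hilbert analysis in \cite{BDMMZ}. At positive temperature one can study a multiplicative
functional of a determinantal process instead. This has given lower tails for the KPZ equation
\cite{CG} and the stochastic six vertex model \cite{GS}, and large deviations for $q$-deformed
polynuclear growth \cite{DLM,CMR}. The $q$-Whittaker measure has a determinantal description of
this kind \cite{IMSid}, but we will not need it.

\subsubsection{Coupling methods}
For polymer models, lower tail bounds have been derived by comparison with a stationary version
of the model. See \cite{LS} for the O'Connell-Yor polymer and \cite{BSS} for the log-gamma
polymer.

\subsection{Relation between $q$-pushTASEP and the $q$-Whittaker measure}

The $q$-Whittaker function $P_\mu$ is the Macdonald symmetric function with parameters $(q,0)$
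\cite[Chapter~VI]{Mac}. It is a polynomial with real coefficients in the power sums. For a
sequence $p=(p_k)_{k\geq1}$, let $P_\mu(p)$ be its value when the $k$th power sum is set equal to
$p_k$. Call a sequence \emph{admissible} if it is real and is $O(r^k)$ for some $r<1$. For
admissible $p$, define
\[
b_\mu=\prod_{i\geq1}\frac{1}{(q;q)_{\mu_i-\mu_{i+1}}},\qquad\qquad
\Pi(p)=\exp\Bigl(\sum_{k\geq1}\frac{p_k^2}{k(1-q^k)}\Bigr).
\]
The choice $p_k=Nu^k$ amounts to evaluating $P_\mu$ at $N$ variables equal to $u$. The following
is all that we use about the particle system.

\begin{theorem}[Matveev-Petrov, see {\cite[Section~1.2]{MP}}]\label{t.MP}
Let $p_k=Nu^k$, and let $\mu$ be a random partition drawn from the $q$-Whittaker measure, whose
weights are $b_\mu P_\mu(p)^2/\Pi(p)$. Then $x_N(N)$ has the same law as $\mu_1+N$.
\end{theorem}

\subsection{Proof ideas}

Up to a factor between $(q;q)_\infty$ and $1$, the sum $\sum_{\mu_1\leq n}b_\mu P_\mu(p)^2$ is
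the partition function of $n$ interacting points on $\T$ in the potential
$\sum_kp_k(z^k+z^{-k})/k$. This holds for every admissible $p$, whether or not it comes from a
particle system. The partition function increases when the potential is lowered, and the sum
increases when the constraint $\mu_1\leq n$ is dropped. So we subtract a function $g\geq0$ from the
potential, drop the constraint, and evaluate the resulting sum by the Cauchy identity.

The logarithm of this bound is a quadratic function of $g$. Its linear part is the integral of $g$
against
\[
\rho(e^{\mathrm{i}x})=n-2N\sum_{k\geq1}\frac{u^k\cos kx}{1-q^k}
\;\leq\;n-(f_q-1)N+\sigma^3Nx^2 .
\]
When $n=(f_q-1)N-\theta\sigma N^{1/3}$, the parabola on the right is negative on an interval, and
its integral over that interval is of order $-\theta^{3/2}$. A bump $g$ of height $M$ placed there
gains $M\theta^{3/2}$ in the linear part and costs at most $M^2/(1-q)$ in the quadratic part, up
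to constants. Optimizing over $M$ gives the exponent $(1-q)\theta^3$.

The exact formulas behind this are known. For $q=0$, the integral representation is Gessel's
identity \cite{Gessel}, and the bound obtained by dropping the constraint is the classical upper
bound in the strong Szeg\H{o} theorem; see \cite{BD,Simon}. For $q>0$, the representation is a
special case of a formula of He and Wheeler \cite[Theorem~3.1]{HW}. We rederive it from
orthogonality and a Cauchy identity, as Gorbunov \cite{Gorbunov} does for Jack polynomials. The
loss of positivity of $\rho$ is the mechanism of the Gross-Witten transition \cite{GW}, which
Johansson \cite{Joh98} used to study longest increasing subsequences. What we add is the
pointwise comparison of potentials, which turns these facts into a tail bound at finite $N$.

\subsection{A remark on the limits $q\to0$ and $q\to1$}

The argument also gives cubic lower tails for geometric last passage percolation, uniformly in
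its parameter, and for the log-gamma polymer. The bound of \cite{CH} does not pass to the latter
limit. These two statements are proved in Appendix~\ref{app.limits} and play no part in the proof
of Theorem~\ref{t.main}.

\section{A Szeg\H{o}-type bound applied to the $q$-Whittaker measure}\label{s.szego}

\subsection{Three classical identities}

Fix an integer $n\geq0$. For a partition $\lambda$ with at most $n$ parts, let
$H_\lambda(z_1,\dots,z_n)$ be the Hall-Littlewood polynomial with parameter $q$, that is, the
Macdonald $P$-polynomial with parameters $(0,q)$. For admissible $p$ and $z\in\T^n$, the Cauchy
identity and the dual Cauchy identity \cite[VI, (4.13) and (5.4)]{Mac}, written in power sums,
read
\begin{align}
\sum_\mu b_\mu P_\mu(p)^2&=\Pi(p),\label{e.cauchy}\\
\sum_{\mu:\,\mu_1\leq n}(-1)^{|\mu|}P_\mu(p)H_{\mu'}(z)
&=\exp\Bigl(-\sum_{j=1}^n\sum_{k\geq1}\frac{p_k}{k}z_j^k\Bigr)=:F_p(z).\label{e.dual}
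\end{align}
In \cite{Mac} these are formal identities. To see that they converge, replace $p_k$ by $s^kp_k$,
which multiplies $P_\mu(p)$ by $s^{|\mu|}$. The right-hand sides are then analytic in $s$ on a disc
of radius greater than $1$, and bounded there uniformly in $z\in\T^n$. So both series, grouped by
$|\mu|$, converge at $s=1$, the second one uniformly on $\T^n$.

The third identity is the orthogonality of the $H_\lambda$. With $\diff z$ the uniform probability
measure on $\T^n$ (a single point if $n=0$), define the finite positive measure
\[
\diff\nu_n=\frac{(q;q)_\infty}{n!\,(1-q)^n}\prod_{i<j}
\Bigl|\frac{z_i-z_j}{z_i-qz_j}\Bigr|^2\diff z .
\]
Let $w_m=(q;q)_\infty/(q;q)_m$ for $m\geq0$, and $w_m=0$ for $m<0$. Then $w_m$ is nondecreasing
in $m$, and
\begin{equation}\label{e.w}
(q;q)_\infty\leq w_m\leq1\qquad\text{for }m\geq0.
\end{equation}

\begin{lemma}\label{l.orth}
The polynomials $H_{\mu'}$ with $\mu_1\leq n$ are orthogonal in $L^2(\nu_n)$, and
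$\int|H_{\mu'}|^2\,\diff\nu_n=b_\mu w_{n-\mu_1}$.
\end{lemma}

This is standard; see \cite[VI.9]{Mac} or \cite[Section~2.2]{HW}. Since the normalization matters
here, Appendix~\ref{app.orth} recalls the short proof. Parseval's identity applied to
\eqref{e.dual} now gives, for every admissible $p$,
\begin{equation}\label{e.gessel}
\int_{\T^n}|F_p|^2\,\diff\nu_n=\sum_\mu w_{n-\mu_1}b_\mu P_\mu(p)^2\leq\Pi(p).
\end{equation}
The inequality follows from $w_m\leq1$ and \eqref{e.cauchy}, because each $P_\mu(p)$ is real.

\subsection{Lowering the potential}

\begin{proposition}\label{p.key}
Let $\mu$ be as in Theorem~\ref{t.MP}. Let $g_0$ be real and $(g_k)_{k\geq1}$ admissible, and
suppose that $g(z)=g_0+\sum_{k\geq1}g_k(z^k+z^{-k})$ is nonnegative on $\T$. Then for every
integer $n\geq0$,
\begin{equation}\label{e.key}
\E[w_{n-\mu_1}]\leq\exp\Bigl(ng_0-2N\sum_{k\geq1}\frac{u^kg_k}{1-q^k}
+\sum_{k\geq1}\frac{kg_k^2}{1-q^k}\Bigr).
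\end{equation}
\end{proposition}

\begin{proof}
The sequences $p_k=Nu^k$ and $\tilde p_k=p_k-kg_k$ are admissible. By the definition of $F_p$,
for $z\in\T^n$,
\[
|F_{\tilde p}(z)|^2=|F_p(z)|^2\prod_{j=1}^ne^{g(z_j)-g_0}\geq e^{-ng_0}|F_p(z)|^2 .
\]
We use the equality in \eqref{e.gessel} for $p$ and the inequality for $\tilde p$ to get
\[
\Pi(p)\,\E[w_{n-\mu_1}]=\int|F_p|^2\,\diff\nu_n
\leq e^{ng_0}\int|F_{\tilde p}|^2\,\diff\nu_n\leq e^{ng_0}\,\Pi(\tilde p).
\]
Since $(\tilde p_k^2-p_k^2)/k=-2Nu^kg_k+kg_k^2$, dividing by $\Pi(p)$ gives \eqref{e.key}.
\end{proof}

\section{A Gaussian bump and the proof of Theorem~\ref*{t.main}}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $h=\theta\sigma N^{1/3}$ and $n=\lfloor(f_q-1)N-h\rfloor$. By Theorem~\ref{t.MP} and
\eqref{e.w},
\begin{equation}\label{e.reduce}
\P(\resc\leq-\theta)=\P(\mu_1\leq n)\leq\frac{\E[w_{n-\mu_1}]}{(q;q)_\infty}.
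\end{equation}
The expectation vanishes if $n<0$, so assume $n\geq0$. For $t>0$ to be chosen, set
\[
\delta=\frac{h}{4\sigma^3N},\qquad g_k=te^{-\delta k^2}\quad(k\geq0),\qquad
B=\sum_{k\geq1}\frac{ke^{-2\delta k^2}}{1-q^k}.
\]
By Poisson summation,
$g(e^{\mathrm{i}x})=t\sqrt{\pi/\delta}\sum_{j\in\Z}e^{-(x+2\pi j)^2/(4\delta)}>0$, so
Proposition~\ref{p.key} applies. By $e^{-\delta k^2}\geq1-\delta k^2$ and \eqref{e.series}, the
exponent in \eqref{e.key} is at most
\[
t\bigl(n-(f_q-1)N+2\delta\sigma^3N\bigr)+t^2B\leq-\tfrac12th+t^2B .
\]
Taking $t=h/(4B)$ gives
\begin{equation}\label{e.B}
\E[w_{n-\mu_1}]\leq\exp\Bigl(-\frac{h^2}{16B}\Bigr).
\end{equation}
The interval $[(k-1)^2,k^2]$ has length at least $k$, so
$ke^{-2\delta k^2}\leq\int_{(k-1)^2}^{k^2}e^{-2\delta y}\,\diff y$. Summing over $k$,
\begin{equation}\label{e.sum}
(1-q)B\leq\sum_{k\geq1}ke^{-2\delta k^2}\leq\frac1{2\delta}=\frac{2h^2}{\theta^3}.
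\end{equation}
Together, \eqref{e.reduce}, \eqref{e.B} and \eqref{e.sum} prove \eqref{e.cubic}.

Now let $\theta\geq26(1\vee\eps^{-2/3})$, so that $\theta^{3/2}\geq128(1\vee\eps^{-1})$. We use
\begin{equation}\label{e.elementary}
\frac{q^k}{1-q^k}=\frac{1}{e^{k\eps}-1}\leq\frac1{k\eps}.
\end{equation}
For $k=1$ this gives $(1-q)^{-1}\leq1+\eps^{-1}\leq2(1\vee\eps^{-1})$. Hence
$(1-q)\theta^{3/2}\geq64$, which is the second inequality in \eqref{e.CH}. It also gives
\[
\log\frac1{(q;q)_\infty}=\sum_{k\geq1}\frac{q^k}{k(1-q^k)}\leq\frac{\pi^2}{6\eps}
\leq\theta^{3/2}\leq\frac{1-q}{64}\,\theta^3 .
\]
Substituting this into \eqref{e.cubic} proves the first inequality in \eqref{e.CH}.
\end{proof}

\begin{remark}
The proof relies on the two specializations in the $q$-Whittaker measure being equal, since this
makes the integrand in \eqref{e.gessel} positive. Like that of \cite{CH}, it therefore treats
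$x_N(T)$ only at $T=N$.
\end{remark}

\appendix

\section{Proof of the Hall-Littlewood orthogonality}\label{app.orth}

\begin{proof}[Proof of Lemma~\ref{l.orth}]
Let $D(z)=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j}$. On $\T^n$ we have
$\overline D=\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}$, and $|D|^2$ is symmetric. Let $\lambda=\mu'$.
By \cite[III.1--2]{Mac}, at points of $\T^n$ with distinct coordinates,
\[
H_\lambda=\frac1{v_\lambda}\sum_{\pi\in S_n}\pi\bigl(z^\lambda/\,\overline D\bigr),
\qquad\text{where}\quad v_\lambda=\frac{(q;q)_{n-\mu_1}}{(1-q)^n\,b_\mu},
\]
and $H_\lambda$ equals $z^\lambda$ plus a combination of lexicographically smaller monomials.

It is enough to pair $H_\lambda$ with $H_\kappa$ for $\kappa\leq\lambda$ in lexicographic order.
By symmetry, all $n!$ terms of the sum contribute equally, so
\[
\frac1{n!}\int_{\T^n}H_\lambda\overline{H_\kappa}\,|D|^2\,\diff z
=\frac1{v_\lambda}\int_{\T^n}z^\lambda D\,\overline{H_\kappa}\,\diff z .
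\]
Expand each factor of $D$ in powers of $z_i/z_j$. This shows that $z^\lambda D$ equals $z^\lambda$
plus an absolutely convergent series of lexicographically larger Laurent monomials. Monomials are
orthonormal for $\diff z$, so the last integral is $1$ if $\kappa=\lambda$ and $0$ otherwise.
Multiplying by $(q;q)_\infty(1-q)^{-n}$ completes the proof.
\end{proof}

\section{Geometric last passage percolation and the log-gamma polymer}\label{app.limits}

In both statements, paths are up-right lattice paths from $(1,1)$ to $(N,N)$.

\begin{proposition}
Let $T_N$ be the largest sum of weights along a path, where the vertex weights $\xi$ are
independent with $\P(\xi\geq k)=u^{2k}$. For all $u\in(0,1)$, $N\geq1$ and $\theta>0$,
\[
\P\Bigl(T_N\leq\frac{2u}{1-u}N-\theta\,\frac{(u(1+u))^{1/3}}{1-u}N^{1/3}\Bigr)
\leq e^{-\theta^3/32}.
\]
\end{proposition}

This contains the uniform bound of \cite[Theorem~1.4]{CH}, which has exponent $3/2$ and the smaller
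scale $u^{1/3}(1-u^2)^{-1}N^{1/3}$.

\begin{proof}
At $q=0$ the measure in Theorem~\ref{t.MP} is the Schur measure, and $\mu_1$ has the law of $T_N$
by the RSK correspondence \cite{Joh00}. Section~\ref{s.szego} and the proof of \eqref{e.cubic}
apply to $\mu_1$ unchanged, with $f_q$ and $\sigma$ defined by \eqref{e.series}. These series give
$f_0-1=2u/(1-u)$ and $\sigma^3=u(1+u)/(1-u)^3$.
\end{proof}

\begin{proposition}
Let $Z_N$ be the sum over paths of the product of the weights along the path, where the vertex
weights are reciprocals of independent $\mathrm{Gamma}(2A)$ variables. Let $\psi$ be the digamma
function and $s=(-\psi''(A)N)^{1/3}$. For all $A>0$, $N\geq1$ and $\theta>0$,
\[
\P\bigl(\log Z_N<-2\psi(A)N-\theta s\bigr)
\leq\exp\Bigl(1-\frac{\theta^3}{32(1+\theta^{1/2}/s)}\Bigr).
\]
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{s.proof} and bound $B$ more carefully. By
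\eqref{e.elementary} we have $k/(1-q^k)\leq k+\eps^{-1}$. Combining this with \eqref{e.sum} and
$\sum_{k\geq1}e^{-2\delta k^2}\leq\int_0^\infty e^{-2\delta y^2}\diff y\leq\delta^{-1/2}$,
\[
B\leq\frac1{2\delta}+\frac{1}{\eps\delta^{1/2}}
=\frac{2h^2}{\theta^3}\Bigl(1+\frac{\theta^{1/2}}{\eps\sigma N^{1/3}}\Bigr).
\]
Since $w_m$ is nondecreasing, \eqref{e.B} gives, for every integer $\ell\geq0$,
\begin{equation}\label{e.shifted}
w_\ell\,\P\Bigl(\frac{\mu_1+\ell-(f_q-1)N}{\sigma N^{1/3}}\leq-\theta\Bigr)
\leq\exp\Bigl(-\frac{\theta^3}{32\bigl(1+\theta^{1/2}/(\eps\sigma N^{1/3})\bigr)}\Bigr).
\end{equation}
Take $u=q^A$ and $\ell=\lceil\eps^{-1}\log\eps^{-1}\rceil$, and let $\eps\to0$ with $N$ fixed. Then
$q^\ell\to0$ and $\sum_{i>\ell}q^i\to1$, so $w_\ell=\prod_{i>\ell}(1-q^i)\to e^{-1}$. Since
$\psi_q(A)\to\psi(A)$ and $\psi_q''(A)\to\psi''(A)$, we also have
\[
\eps\sigma N^{1/3}\to s,\qquad\eps(f_q-1)=2\log\eps^{-1}-2\psi(A)+o(1).
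\]
By \cite[Theorem~8.7]{MP}, $\eps\mu_1-(2N-1)\log\eps^{-1}$ converges in law to $\log Z_N$. The
random variable in \eqref{e.shifted} therefore converges in law to $(\log Z_N+2\psi(A)N)/s$. The
claim follows from the portmanteau theorem for the open set $(-\infty,-\theta)$.
\end{proof}

\end{document}
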